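# Subsets and breakpoints suffice: a short proof without determinisation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hahn, Li, Schewe, Turrini and Zhang showed that the subset and breakpoint constructions suffice for the quantitative analysis of Markov chains and Markov decision processes against generalised Büchi automata. Their algorithm avoids determinisation, but its correctness proof uses both a Rabin and a parity determinisation. We give a short proof that uses neither and treats chains and decision processes together. One clause of their theorem is false as printed. We give a counterexample and prove that the clause holds once two quantifiers are exchanged.

## 1. Introduction

### Previous work

Vardi [3] and Courcoubetis and Yannakakis [2] used automata that are deterministic in the limit for qualitative probabilistic verification. For Markov chains and ordinary Büchi automata, [2] also computes exact probabilities on the product with the subset automaton. It classifies the components of that product by a separate analysis of recurrent pairs of states.

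Hahn et al. [1] classify these components with the breakpoint construction. Their result covers generalised Büchi automata and maximal probabilities in Markov decision processes (MDPs). Their proof has five parts:

1. an analysis of a Safra-style determinisation [7], started from an arbitrary history tree;
2. a correspondence between the components of the Rabin product and those of its quotient;
3. language equivalence of the given automaton and a semi-deterministic one;
4. a second determinisation, into a parity automaton, with its correctness proof;
5. a transfer of accepting components from the parity product to the breakpoint product.

The theory of good-for-MDPs automata [9] quotes this result from [1]. Sickert et al. [8] prove an analogue for automata built from LTL formulas. Recent related proofs still pass through deterministic automata: [10] uses a parity automaton to reduce MDPs to chains, and [11] uses a Rabin automaton to justify a similar component test.

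### What is new

The main contribution is the proof. It keeps a shortened form of part 3 and replaces the other four parts by one observation.

An accepted word is also accepted by the breakpoint automaton, if that automaton is started at the right time in the right state. This choice depends on the future, so no scheduler can make it. But there are only countably many choices. Almost surely, therefore, *all* of them lead into end components, and the proof may choose with hindsight. The chosen end component then certifies states that the subset construction actually visits.

The proof needs no determinisation, no theorem on finite-memory optimal schedulers, and no reduction from MDPs to chains. Its ingredients are classical:

- Lemma 3 is the usual breakpoint argument [4].
- Lemma 4 condenses the width argument of [1]; see also [2].
- The facts about end components are standard [2, 5, 6].
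- A countable union over starting times is familiar from qualitative analysis [2, 3].

I have not found this derivation of the quantitative theorem elsewhere.

The second contribution is a correction. In its arXiv text, [1] claims that in an accepting component *some singleton succeeds almost surely*. This is false (Section 4.2). We prove that *almost surely some singleton succeeds*, and that this holds at every state of the component.

## 2. Definitions and results

### Automata

Fix a nondeterministic generalised Büchi automaton $\mathcal B=(\Sigma,Q,I,T,F_1,\dots,F_k)$, with $k\ge1$ and $F_j\subseteq T\subseteq Q\times\Sigma\times Q$. A run is accepting if it takes infinitely many transitions from each $F_j$.

For $X\subseteq Q$, let $T(X,\sigma)$ and $F_j(X,\sigma)$ be the sets of $\sigma$-successors of $X$ under $T$ and $F_j$. Let $L(X)$ be the set of words with an accepting run from some state of $X$. Thus $L(\mathcal B)=L(I)$, and

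$$\sigma w\in L(X)\iff w\in L(T(X,\sigma)).\tag{1}$$

The **subset automaton** $\mathcal S$ has states $R\subseteq Q$. On reading $\sigma$, it moves from $R$ to $T(R,\sigma)$.

The **breakpoint automaton** $\mathcal{BP}$ has a sink $\bot$ and states $(X,j,C)$ with $C\subsetneq X\subseteq Q$ and $1\le j\le k$. On reading $\sigma$ in $(X,j,C)$, it computes

$$X'=T(X,\sigma),\qquad C'=T(C,\sigma)\cup F_j(X,\sigma),$$

and moves

- to $\bot$, if $X'=\emptyset$;
- to $(X',j+1,\emptyset)$, if $C'=X'\neq\emptyset$, where $k+1$ means $1$;
- to $(X',j,C')$ otherwise.

A move of the second kind is a **reset**. A run of $\mathcal{BP}$ accepts if it has infinitely many resets. Write $\langle q\rangle=(\{q\},1,\emptyset)$.

### MDPs and products

An MDP $\mathcal M$ has finitely many states $m$, with labels $\ell(m)\in\Sigma$. Each state has a finite nonempty set of actions, and each action gives a distribution on successor states. Schedulers may use randomness and the whole history. A Markov chain is an MDP with one action per state.

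Dead ends, which [1] permits, can be redirected to a new looping state whose label $\mathcal B$ cannot read.

For $\mathcal D=\mathcal S$ or $\mathcal{BP}$, or any other deterministic automaton, the product $\mathcal M\times\mathcal D$ has states $(m,d)$. The first coordinate moves as in $\mathcal M$, and the second reads the label of the new state.

Consider a path of $\mathcal M\times\mathcal S$ with states $(m_0,R_0),(m_1,R_1),\dots$, and put

$$w_n=\ell(m_{n+1})\,\ell(m_{n+2})\cdots .$$

Call the path **accepted** if $w_0\in L(R_0)$, and write $\mathrm{Acc}$ for this event. By (1), it is equivalent to $w_n\in L(R_n)$ for any $n$. Hence $\mathrm{Acc}$ does not depend on finite prefixes. With the usual initialisation $R_0=T(I,\ell(m_0))$, it is exactly the event that $\mathcal M$ produces a word of $L(\mathcal B)$.

An **end component** is a nonempty set of states, with a nonempty set of actions chosen at each, that is closed and strongly connected under the positive-probability transitions of those actions. In a Markov chain, the end components are the bottom strongly connected components (BSCCs). An end component of $\mathcal M\times\mathcal{BP}$ is **accepting** if one of its transitions is a reset.

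Define

$$W=\{(m,R):\ (m,(X,j,\emptyset))\text{ lies in an accepting end component for some }X\subseteq R\text{ and some }j\}.$$

Let $U$ be the set of states of those maximal end components of $\mathcal M\times\mathcal S$ that meet $W$. Write $\Diamond Z$ for the event of reaching a set $Z$.

### Results

**Theorem 1 (MDPs).** In $\mathcal M\times\mathcal S$, from any initial distribution,

$$\sup_\nu \Pr^\nu(\mathrm{Acc})=\sup_\nu\Pr^\nu(\Diamond U)=\sup_\nu\Pr^\nu(\Diamond W),$$

where $\nu$ ranges over all schedulers.

**Theorem 2 (Markov chains).** Let $\mathcal M$ be a Markov chain and $K$ a BSCC of $\mathcal M\times\mathcal S$. Then $\mathrm{Acc}$ has probability $1$ from every state of $K$, or probability $0$ from every state of $K$. Call $K$ *accepting* in the first case. For any fixed $(m,R)\in K$, the following are equivalent.

- **(a)** $K$ is accepting.
- **(b)** $K$ meets $W$.
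- **(c)** For almost every path of $\mathcal M$ from $m$, there is $q\in R$ such that following this path from $(m,\langle q\rangle)$ leads to an accepting BSCC of $\mathcal M\times\mathcal{BP}$.
- **(d)** For some $q\in R$, an accepting BSCC of $\mathcal M\times\mathcal{BP}$ is reachable from $(m,\langle q\rangle)$.

Moreover, the probability that $\mathcal M$ produces a word of $L(\mathcal B)$ equals the probability that $\mathcal M\times\mathcal S$ reaches an accepting BSCC.

The only automata that need to be constructed thus have $2^{|Q|}$ and at most $k\,3^{|Q|}$ states.

## 3. The proof

### 3.1 Two lemmas about words

**Lemma 3.** If $\mathcal{BP}$ accepts $w$ from $(X,j,C)$, then $w\in L(X)$.

*Proof.* Let $(X_i,j_i,\emptyset)$ be the state just after the $i$-th reset. From then until the next reset, the computed set $C'$ consists of the states reachable from $X_i$ by a run segment that uses $F_{j_i}$. So every state of $X_{i+1}$ is the end of such a segment starting in $X_i$. Choose one segment for each of these states.

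The sets $X_i$ are finite and nonempty, so König's lemma gives an infinite chain of consecutive segments. Its first state lies in $X_1$ and is therefore reached from $X$ on the preceding letters. The resulting run on $w$ is accepting, because $j_i$ cycles through $1,\dots,k$. ∎

**Lemma 4.** Let $q_0q_1\cdots$ be an accepting run of $\mathcal B$, from any state, on $\sigma_1\sigma_2\cdots$. For all sufficiently large $n$, $\mathcal{BP}$ accepts $\sigma_{n+1}\sigma_{n+2}\cdots$ from $\langle q_n\rangle$.

*Proof.* Let $X^n_t$ be the set of states reachable from $q_n$ on $\sigma_{n+1}\cdots\sigma_t$. For $n\le n'\le t$ we have $q_t\in X^{n'}_t\subseteq X^n_t$. Hence the positive integers

$$h(n)=\liminf_{t\to\infty}|X^n_t|$$

are nonincreasing in $n$, and so are constant from some $N$ on.

Let $n\ge N$. The breakpoint run from $\langle q_n\rangle$ never enters $\bot$, and its state at time $t$ has the form $(X^n_t,j_t,C_t)$. Suppose it has no reset after some time $s\ge n$. Choose $n'>s$ such that $(q_{n'-1},\sigma_{n'},q_{n'})\in F_{j_s}$. Then $q_{n'}\in C_{n'}$, and by induction

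$$X^{n'}_t\subseteq C_t\subsetneq X^n_t\qquad\text{for all }t\ge n'.$$

Thus $h(n')<h(n)$, a contradiction. ∎

### 3.2 Choosing with hindsight

Say that a path **settles** in an end component if the transitions it takes infinitely often are exactly those of the component. We use two textbook facts about finite MDPs [5; 6, §10.6].

- **(E1)** Under every scheduler, almost every path settles in some end component.
- **(E2)** From any state of an end component, some scheduler stays in that component and almost surely settles in it.

For completeness, here are their proofs. Take a transition of probability $p>0$. After any fixed time, the probability that its state–action pair is used $N$ times before the transition is first taken is at most $(1-p)^N$. So almost surely, every pair used infinitely often has all its transitions taken infinitely often. These pairs are then closed under successors, and the path itself strongly connects them. This gives (E1). For (E2), choose the component's actions uniformly at random, which yields a finite irreducible chain.

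Let $\pi$ be a path of $\mathcal M\times\mathcal S$ with states $(m_t,R_t)$. For a time $n$ and a state $b$ of $\mathcal{BP}$, the **$(n,b)$-lift** of $\pi$ is the path of $\mathcal M\times\mathcal{BP}$ that starts in $(m_n,b)$ and follows the same actions and $\mathcal M$-states as $\pi$ from time $n$ on. Call $\pi$ **generic** if it and all its lifts settle.

**Lemma 5.** Under every scheduler, almost every path is generic.

*Proof.* Fix $(n,b)$. Conditional on the history up to time $n$, the $(n,b)$-lift is a path of $\mathcal M\times\mathcal{BP}$ under some scheduler. By (E1), it almost surely settles, as does $\pi$ itself. There are only countably many pairs $(n,b)$. ∎

**Proposition 6.**

1. Every generic accepted path visits $W$ infinitely often.
2. From every state of $W$, some scheduler achieves $\mathrm{Acc}$ with probability $1$.

*Proof.* (1) Take an accepting run $q_0q_1\cdots$ on $w_0$ with $q_0\in R_0$. Then $q_n\in R_n$ for all $n$. By Lemma 4, for some $n$ the $(n,\langle q_n\rangle)$-lift resets infinitely often. Since the path is generic, this lift settles in an end component, which must be accepting.

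After each sufficiently late reset, the lift is in a state $(m_t,(X,j,\emptyset))$ of this component. Here $X\subseteq R_t$, because $q_n\in R_n$ and $T$ is monotone. Hence $(m_t,R_t)\in W$.

(2) Let $(m,(X,j,\emptyset))$ witness $(m,R)\in W$. Simulate $\mathcal{BP}$ from $(X,j,\emptyset)$, and use the scheduler that (E2) provides for the accepting end component. Almost surely there are infinitely many resets. By Lemma 3, the word read then lies in $L(X)\subseteq L(R)$. ∎

### 3.3 Proof of Theorem 1

A generic accepted path settles in an end component of $\mathcal M\times\mathcal S$. By Proposition 6(1), this component meets $W$, so its states lie in $U$. Lemma 5 therefore gives $\Pr^\nu(\mathrm{Acc})\le\Pr^\nu(\Diamond U)$ for every $\nu$.

On reaching $U$, a scheduler can go on to reach $W$ almost surely, by (E2). On reaching $W$, it can go on to achieve $\mathrm{Acc}$ almost surely, by Proposition 6(2) and prefix independence. Hence

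$$\sup_\nu\Pr^\nu(\mathrm{Acc})\le\sup_\nu\Pr^\nu(\Diamond U)\le\sup_\nu\Pr^\nu(\Diamond W)\le\sup_\nu\Pr^\nu(\mathrm{Acc}).\qquad∎$$

### 3.4 Proof of Theorem 2

If $K$ meets $W$, then the chain almost surely reaches $W$ from every state of $K$, so $\mathrm{Acc}$ has probability $1$ by Proposition 6(2). If $K$ misses $W$, then $\mathrm{Acc}$ has probability $0$ by Lemma 5 and Proposition 6(1). This proves the dichotomy and (a)⇔(b). The probability formula is now Theorem 1.

*(a)⇒(c).* Let $p$ be the probability of the event in (c). Start in $(m,R)$, and let $\tau_1<\tau_2<\cdots$ be the return times to $(m,R)$, which are almost surely finite. Let $G_i$ be the event that, for some $q\in R$, the $(\tau_i,\langle q\rangle)$-lift reaches an accepting BSCC. The strong Markov property gives $\Pr(G_i)=p$.

Almost every path is generic and accepted. By Lemma 4, such a path lies in $G_i$ for all sufficiently large $i$. Hence $\Pr(G_i)\to1$, and $p=1$.

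*(c)⇒(d).* This is immediate.

*(d)⇒(a).* With positive probability, the path from $(m,\langle q\rangle)$ reaches an accepting BSCC and resets infinitely often. By Lemma 3, $\mathrm{Acc}$ has positive probability from $(m,R)$. The dichotomy gives (a). ∎

## 4. Relation to the statements in [1]

The proof is now complete. This section translates the results into the language of [1].

### 4.1 The definition of an accepting component

The main equivalence theorem of [1] has three conditions. The second is our (b). The first says that $K$ is accepting, but [1] defines this notion through a deterministic automaton. We check that the definition agrees with (a). As in [1], we consider the reachable parts of the automata and products.

Let $\mathcal A$ be any deterministic Rabin or parity automaton for $L(\mathcal B)$ whose states $d$ record the current subset $r(d)$. That is, $r(d)=T(I,u)$ whenever the word $u$ leads to $d$. For the history trees of [7] used in [1], $r(d)$ is the label of the root. Missing transitions go to a rejecting sink with $r(d)=\emptyset$.

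The language of $\mathcal A$ from $d$ is $\{w:uw\in L(\mathcal B)\}$, which equals $L(r(d))$ by (1). So the map

$$\varphi(m,d)=(m,r(d))$$

sends paths of $\mathcal M\times\mathcal A$ to paths of $\mathcal M\times\mathcal S$, preserving probabilities and acceptance.

A BSCC of $\mathcal M\times\mathcal A$ is accepting if the paths that settle in it are accepted. In [1], $K$ is called accepting if it contains $\varphi(s)$ for some state $s$ of such a BSCC. In that case $\mathrm{Acc}$ has probability $1$ from $\varphi(s)$, so (a) holds.

Conversely, assume (a). Take $s$ with $\varphi(s)\in K$, and follow a path from $s$ to a state $s'$ in a BSCC. Then $\varphi(s')\in K$, so acceptance has probability $1$ from $s'$. That BSCC is therefore accepting.

The automaton $\mathcal A$ appears here only because the definition in [1] mentions it.

### 4.2 The singleton condition

The third condition in [1] reads:

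> (∗) There are $(m,R)\in K$ and $q\in R$ such that $(m,\langle q\rangle)$ reaches an accepting BSCC with probability $1$.

Condition (∗) implies (d), and hence (a). The converse fails, even for complete automata.

Let $\Sigma=\{a,b\}$, $Q=\{p_a,p_b,z\}$, $I=\{p_a,p_b\}$ and $k=1$. The transitions are as follows.

- From $p_\sigma$, the letter $\sigma$ leads to both $p_a$ and $p_b$. These transitions form $F_1$.
- From $p_\sigma$, the other letter leads to $z$.
- The state $z$ loops on both letters.

Every word is accepted, by guessing the next letter at each step. Baier et al. [12] used this automaton, without $z$, to refute a similar claim about unambiguous automata.

Let $\mathcal M$ have states $a,b$, each labelled by itself, and all transition probabilities $1/2$. Then $K=\{(a,Q),(b,Q)\}$ is a reachable accepting BSCC. But from $\langle p_\sigma\rangle$, the first letter leads with probability $1/2$ to $\langle z\rangle$, and from $\langle z\rangle$ no reset is possible. So no singleton succeeds with probability above $1/2$, and (∗) fails.

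Condition (c) is (∗) with "there is $q$" and "with probability $1$" exchanged. It implies that some fixed $q\in R$ succeeds with probability at least $1/|R|$. This bound is sharp: delete $z$ and use $r$ equiprobable letters. Then $|R|=r$, and each singleton succeeds with probability exactly $1/r$.

For Markov chains, the algorithm of [1] should therefore test reachability, as in (d). By Theorem 2, it may do so at any one state of $K$.

### 4.3 End components of MDPs

Let $E$ be an accepting end component of $\mathcal M\times\mathcal A$, so that some scheduler stays in $E$ and achieves acceptance almost surely. The image $\varphi(E)$ is closed and strongly connected, hence an end component of $\mathcal M\times\mathcal S$.

By Lemma 5, some generic accepted path stays in $\varphi(E)$. In the proof of Proposition 6(1), choose a late reset whose new index is $1$. This gives $(m,d)\in E$ and $X\subseteq r(d)$ such that $(m,(X,1,\emptyset))$ lies in an accepting end component of $\mathcal M\times\mathcal{BP}$.

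This is the end-component theorem of [1]. The breakpoint component is written $\langle E\rangle$ there. It has to be read as an existence claim, since the MDP example in [1] itself requires $X\subsetneq r(d)$.

### 4.4 The semi-deterministic automaton

The semi-deterministic automaton of [1] starts by running $\mathcal S$. Once, instead of entering a subset $R$, it may jump to a breakpoint state $(X,j,C)$ with $X\subseteq R$. It then continues as $\mathcal{BP}$. By (1) and Lemmas 3 and 4, it recognises $L(\mathcal B)$.

A scheduler can resolve this choice without seeing the future. On first entering $W$, it jumps to a witness and then plays as in Proposition 6(2). The run it constructs is accepting with probability $\Pr(\Diamond W)$. By Theorem 1, this loses nothing against the optimal probability of $L(\mathcal B)$. Hence the automaton is good for MDPs in the sense of [9].
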